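# A short proof of relative completeness for differential game logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Platzer proved that the calculus of differential game logic (dGL) is sound and complete relative to every differentially expressive logic $L$. We prove completeness by one structural induction, which shows that the formulas provably equivalent to $L$-formulas are closed under every game modality. Apart from applying the axioms, the work consists of checking that three formulas are valid. The hypothesis on differential equations is needed only for atomic postconditions.

## 1. Introduction

**Previous proofs.** The relative completeness theorem is Theorem 4.5 of Platzer [1]. His proof puts a valid formula into conjunctive normal form and pushes negations inward. It then inducts on a specially designed well-founded order, which weighs the complexity of the games in a formula against its logical complexity. There are five cases, the last with fourteen subcases. The order is needed because the induction hypothesis, "valid implies provable", is applied to formulas that are not subformulas of the given one and may be much longer.

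The completeness proofs for the later uniform substitution calculi [2, 3, 4] adapt this induction. Those for semi-competitive and three-player dGL [5, 6] reduce to dGL. Abou El Wafa and Platzer [7] obtain completeness relative to "provably expressive" fragments through provability-preserving translations to and from a modal $\mu$-calculus; see also [8]. To my knowledge, the induction in [1] has remained the simplest proof for an arbitrary differentially expressive logic.

**What is new.** We induct on a different statement:

> If $\varphi$ is provably equivalent to an oracle formula, then so is $\langle\alpha\rangle\varphi$.

This is a property of the game $\alpha$ alone, whatever the size of $\varphi$, so structural induction suffices. Provable equivalence is preserved by negation and quantification, so normal forms and the separate arguments for boxes and quantifiers disappear. One substitution argument handles both assignments and differential equations, and it needs less than the original hypothesis. The whole completeness proof is Section 3.

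**What is borrowed.** Using an oracle formula for the exact precondition as a loop invariant goes back to Cook [9]. Proving $\langle\beta^*\rangle\varphi$ by substituting it for a fresh predicate symbol is Platzer's idea [1]. Obtaining completeness from provable equivalence with a base logic is a familiar strategy, used for instance in [7, 8].

No result of these papers is assumed. The routine facts about the semantics, including soundness, are proved in the appendix.

## 2. The theorem

### Syntax and semantics

Terms $\theta,\eta$ are polynomials. There are infinitely many variables and infinitely many predicate symbols of each arity. The formulas and games of dGL are

$$\varphi,\psi ::= p(\bar\theta)\mid\theta\ge\eta\mid\neg\varphi\mid\varphi\wedge\psi\mid\exists x\,\varphi\mid\langle\alpha\rangle\varphi\mid[\alpha]\varphi,$$

$$\alpha,\beta ::= x:=\theta\mid x'=\theta\mid{?\varphi}\mid\alpha\cup\beta\mid\alpha;\beta\mid\alpha^d\mid\alpha^*.$$

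In the first two games, $x$ and $\theta$ may be vectors. As in the completeness theorem of [1], a differential equation with an evolution domain, $x'=\theta\,\&\,\chi$, abbreviates a game of this grammar. Appendix A.3 gives and verifies the abbreviation.

A state assigns reals to the variables. An interpretation assigns relations on $\mathbb R$ to the predicate symbols. Given an interpretation, a formula denotes a set $[\![\varphi]\!]$ of states, with the usual first-order clauses and

$$[\![\langle\alpha\rangle\varphi]\!]=\varsigma_\alpha([\![\varphi]\!]),\qquad [\![[\alpha]\varphi]\!]=\varsigma_\alpha([\![\varphi]\!]^c)^c.$$

For $x:=\theta$, the winning region $\varsigma_\alpha(X)$ consists of the states that the assignment sends into $X$. For $x'=\theta$, it consists of the states whose solution reaches $X$ at some time $r\ge0$, the other variables staying constant. The remaining clauses are

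$$\varsigma_{?\chi}(X)=[\![\chi]\!]\cap X,\qquad \varsigma_{\alpha\cup\beta}(X)=\varsigma_\alpha(X)\cup\varsigma_\beta(X),\qquad \varsigma_{\alpha;\beta}(X)=\varsigma_\alpha(\varsigma_\beta(X)),$$

$$\varsigma_{\alpha^d}(X)=\varsigma_\alpha(X^c)^c,\qquad \varsigma_{\alpha^*}(X)=\bigcap\{Z: X\cup\varsigma_\alpha(Z)\subseteq Z\}.$$

A formula is *valid* if it holds in all states under all interpretations. Formulas $\varphi,\psi$ are *equivalent* if $\varphi\leftrightarrow\psi$ is valid.

### The calculus

The calculus of [1] has all instances of valid first-order formulas as axioms. It has modus ponens, $\forall$-generalization and uniform substitution as rules. In addition it has:

| Name | Axiom or rule |
|---|---|
| $[\cdot]$ | $[\alpha]\varphi\leftrightarrow\neg\langle\alpha\rangle\neg\varphi$ |
| $\langle:=\rangle$ | $\langle x:=\theta\rangle\varphi(x)\leftrightarrow\varphi(\theta)$, if the substitution is admissible |
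| $\langle'\rangle$ | $\langle x'=\theta\rangle\varphi\leftrightarrow\exists t{\ge}0\,\langle x:=y(t)\rangle\varphi$, for $t$ fresh and $y$ the symbolic solution |
| $\langle?\rangle$ | $\langle?\chi\rangle\varphi\leftrightarrow\chi\wedge\varphi$ |
| $\langle\cup\rangle$ | $\langle\alpha\cup\beta\rangle\varphi\leftrightarrow\langle\alpha\rangle\varphi\vee\langle\beta\rangle\varphi$ |
| $\langle;\rangle$ | $\langle\alpha;\beta\rangle\varphi\leftrightarrow\langle\alpha\rangle\langle\beta\rangle\varphi$ |
| $\langle{}^d\rangle$ | $\langle\alpha^d\rangle\varphi\leftrightarrow\neg\langle\alpha\rangle\neg\varphi$ |
| $\langle{}^*\rangle$ | $\varphi\vee\langle\alpha\rangle\langle\alpha^*\rangle\varphi\to\langle\alpha^*\rangle\varphi$ |
| M | from $\varphi\to\psi$ infer $\langle\alpha\rangle\varphi\to\langle\alpha\rangle\psi$ |
| FP | from $\varphi\vee\langle\alpha\rangle\psi\to\psi$ infer $\langle\alpha^*\rangle\varphi\to\psi$ |

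We use only the following case of uniform substitution, which is also the case used for loops in [1].

> **US.** Let $\bar x$ be a list of distinct variables that includes all variables of $\psi$. Suppose $p$ occurs in $\Phi$ only as $p(\bar x)$. From $\Phi$ infer the result of replacing every $p(\bar x)$ by $\psi$.

### The oracle

Let $L$ be a logic over the same states and interpretations, closed under the first-order connectives and quantifiers. As usual, each of its formulas contains finitely many variables and predicate symbols, and its truth depends only on these.

The logic $L$ need not be a fragment of dGL; it may have fixpoint binders, for example. As in [1], its formulas may occur as subformulas in derivations. We treat constructs foreign to dGL as opaque and never substitute inside them. The word *formula* covers these mixed formulas, while *dGL formula* and *dGL game* refer to the grammar above.

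Write $\vdash\varphi$ if $\varphi$ is derivable with all valid $L$-formulas as additional axioms. The calculus may also be extended by any sound axioms and rules, such as further rules for differential equations.

**Theorem.** *Suppose that:*

* **(E)** *Every dGL formula $\psi$ is equivalent to a formula $\psi^\flat\in L$.*
* **(D)** *$\vdash\psi\leftrightarrow\psi^\flat$ whenever $\psi$ is an atomic formula or has the form $\langle x'=\theta\rangle p(\bar x)$.*

*Then a dGL formula $\varphi$ is valid if and only if $\vdash\varphi$.*

The atomic part of (D) is automatic when $L$ contains the atomic formulas, since $\psi\leftrightarrow\psi^\flat$ is then a valid $L$-formula. Every differentially expressive logic in the sense of [1] satisfies (E) and (D), as Section 4 shows. So the Theorem contains Theorem 4.5 of [1].

## 3. Proof of completeness

Let $L_0$ be the set of $L$-formulas that are equivalent to some dGL formula. If $L$ is a fragment of dGL, then $L_0=L$. Call a formula $\varphi$ **reducible** if $\vdash\varphi\leftrightarrow A$ for some $A\in L_0$. Two facts follow at once.

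* **(R1)** *A valid reducible formula is provable.* By soundness the corresponding $A$ is valid, so it is an axiom.
* **(R2)** *The reducible formulas include $L_0$ and the atomic formulas. They are closed under provable equivalence and under the first-order connectives and quantifiers.* Atomic formulas are covered by (D). The set $L_0$ is closed under connectives and quantifiers, and these preserve provable equivalence by first-order logic.

By (R1), completeness follows from part (i) of the next lemma.

**Lemma.**

1. *(i) Every dGL formula is reducible.*
2. *(ii) For every dGL game $\alpha$ and every reducible formula $\varphi$, the formula $\langle\alpha\rangle\varphi$ is reducible.*

*Proof.* We use simultaneous structural induction on the formula in (i) and the game in (ii).

For (i), atomic formulas, connectives and quantifiers are covered by (R2). The formula $\langle\alpha\rangle\varphi$ is reducible by (i) for $\varphi$ and (ii) for $\alpha$. So is $[\alpha]\varphi$, which is provably equivalent to $\neg\langle\alpha\rangle\neg\varphi$.

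For (ii), let $\varphi$ be reducible. If $\alpha$ is $?\chi$, $\beta\cup\gamma$, $\beta;\gamma$ or $\beta^d$, then an axiom makes $\langle\alpha\rangle\varphi$ provably equivalent to

$$\chi\wedge\varphi,\qquad \langle\beta\rangle\varphi\vee\langle\gamma\rangle\varphi,\qquad \langle\beta\rangle\langle\gamma\rangle\varphi,\qquad\text{or}\qquad\neg\langle\beta\rangle\neg\varphi,$$

respectively. Each of these is reducible by the induction hypothesis and (R2).

In the remaining cases, choose $B\in L_0$ equivalent to $\langle\alpha\rangle\varphi$. This is possible by (E), because the reducible formula $\varphi$ is equivalent to a dGL formula. We show that $\vdash\langle\alpha\rangle\varphi\leftrightarrow B$.

Let $\bar x$ list all variables of $\alpha$, $\varphi$ and $B$. Put $P=p(\bar x)$, where $p$ occurs in none of them. Prefixed to a formula whose variables are among $\bar x$, the quantifier $\forall\bar x$ means "in all states".

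*Assignments and differential equations.* The formula $\langle\alpha\rangle P$ is reducible. For an assignment, axiom $\langle:=\rangle$ makes it provably equivalent to an atomic formula. For a differential equation, (D) applies. Hence

$$\forall\bar x\,(P\leftrightarrow\varphi)\;\to\;(\langle\alpha\rangle P\leftrightarrow B)\tag{1}$$

is reducible by (R2). It is valid, because its antecedent says that $[\![P]\!]=[\![\varphi]\!]$. So it is provable by (R1). Substitute $\varphi$ for $P$ by US. The antecedent becomes provable, leaving $\vdash\langle\alpha\rangle\varphi\leftrightarrow B$.

*Loops.* Let $\alpha=\beta^*$. Under every interpretation, $[\![B]\!]$ is the least set $Z$ with $[\![\varphi]\!]\cup\varsigma_\beta(Z)\subseteq Z$. Therefore both

$$\varphi\vee\langle\beta\rangle B\;\to\;B\tag{2}$$

and

$$\forall\bar x\,(\varphi\vee\langle\beta\rangle P\to P)\;\to\;(B\to P)\tag{3}$$

are valid. Both are reducible, by (R2) and the induction hypothesis for $\beta$ applied to $B$ and to $P$. So both are provable by (R1).

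Rule FP turns (2) into $\vdash\langle\beta^*\rangle\varphi\to B$. In (3), substitute $\langle\beta^*\rangle\varphi$ for $P$ by US. The antecedent becomes the $\forall$-generalization of axiom $\langle{}^*\rangle$, leaving $\vdash B\to\langle\beta^*\rangle\varphi$. ∎

## 4. Relation to the original statement

In [1], $L$ is called *differentially expressive* if (E) holds and all equivalences

$$\langle x'=\theta\rangle G\leftrightarrow(\langle x'=\theta\rangle G)^\flat\tag{4}$$

are provable. No restriction on $G$ is stated there. The later formulation [4] asks for (4) only when $G\in L$.

If $L$ contains the first-order formulas, either formulation gives (D) by taking $G=p(\bar x)$. The unrestricted formulation gives (D) even without that proviso. Indeed, for a fresh variable $z$, the axioms $\langle'\rangle$ and $\langle:=\rangle$ prove $G\leftrightarrow\langle z'=0\rangle G$. Moreover $(\langle z'=0\rangle G)^\flat\leftrightarrow G^\flat$ is a valid $L$-formula. Together with (4), these yield $\vdash G\leftrightarrow G^\flat$.

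This also shows that (4), read literally for all dGL formulas $G$, already contains the conclusion. Our proof does not rely on that reading: (D) concerns only atomic formulas and a single differential equation in front of a predicate symbol. When $L$ is a fragment of dGL satisfying (E), condition (D) is also necessary for completeness, because its instances are valid dGL formulas.

Like the original proof, ours is constructive. Given the map $\flat$ and the derivations in (D), the induction computes an oracle formula $A$ and a derivation of $\varphi\leftrightarrow A$ for every dGL formula $\varphi$.

## Appendix. Soundness and evolution domains

This appendix contains the standard semantic checks. It does not depend on Section 3.

### A.1 The game axioms

Each $\varsigma_\alpha$ is monotone, by induction on $\alpha$. The clause for duals has two complements, and in the clause for loops a larger $X$ admits fewer sets $Z$. By the Knaster–Tarski theorem, $\varsigma_{\alpha^*}(X)$ is therefore the least $Z$ with $X\cup\varsigma_\alpha(Z)\subseteq Z$. It is also the union of the transfinite sequence

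$$Z_\kappa=X\cup\bigcup_{\lambda<\kappa}\varsigma_\alpha(Z_\lambda).\tag{5}$$

This proves M, $\langle{}^*\rangle$ and FP sound. The axioms $[\cdot]$, $\langle?\rangle$, $\langle\cup\rangle$, $\langle;\rangle$ and $\langle{}^d\rangle$ restate the semantics. Modus ponens and generalization preserve validity.

In [1], boxes are interpreted by a second operator $\delta_\alpha$, whose clauses are the De Morgan duals of those for $\varsigma_\alpha$. This agrees with our definition, since $\delta_\alpha(X)=\varsigma_\alpha(X^c)^c$ by induction. For loops, the induction step uses that $Z\subseteq X\cap\delta_\alpha(Z)$ holds exactly when $X^c\cup\varsigma_\alpha(Z^c)\subseteq Z^c$.

### A.2 Variables and substitution

Fix two interpretations and a relation $\sim$ between states. Say that sets $X,Y$ *match* if $s\sim t$ implies $(s\in X\iff t\in Y)$. Two formulas, one read in each interpretation, match if their denotations do. Two games match if they send matching sets to matching sets.

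Matching is preserved by complements and arbitrary unions. Hence it is preserved by Boolean connectives, modalities, tests, choice, composition, duals and, by (5), loops. To compare two expressions of the same shape, it remains to check atomic formulas, assignments, differential equations and quantifiers. For the last three, it suffices that each move from either of two related states can be answered from the other so that the results are related. Here a move of $\exists x$ is a choice of value for $x$.

**(a) Coincidence.** *The truth of $\varphi$ depends only on the variables and predicate symbols in $\varphi$.*

Take interpretations that agree on those symbols, and relate states that agree on those variables. Atomic formulas match, and every move is answered by the same move. The same argument shows that swapping variables throughout a formula corresponds to swapping their values.

Together with uniqueness of solutions of polynomial differential equations, (a) proves $\langle'\rangle$ sound.

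**(b) Term substitution.** A modality *binds* the variables that it assigns or evolves outside its tests. Its scope consists of its game and its postcondition. Substituting $\bar\theta$ for $\bar u$ is *admissible* if no $u_i$ with $\theta_i\ne u_i$ occurs in the scope of a binder of $u_i$ or of a variable of $\theta_i$. In that case,

$$s\in[\![\varphi(\bar\theta)]\!]\iff s[\bar u\mapsto\bar\theta(s)]\in[\![\varphi(\bar u)]\!].$$

To prove this, induct on $\varphi$. Discard the components with $\theta_i=u_i$ and, by (a), those for which $u_i$ does not occur in $\varphi$. Relate each $s$ to $s[\bar u\mapsto\bar\theta(s)]$. Atomic formulas and Boolean connectives are immediate. A leading quantifier or modality binds no remaining $u_i$ and no variable of a remaining $\theta_i$, so corresponding moves preserve the relation. The subformulas in its scope match by induction.

This proves $\langle:=\rangle$ sound.

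**(c) Uniform substitution.** The general rule passes from $\Phi$ to the formula $\Phi'$ obtained by replacing each $p(\bar\theta)$ by $\psi(\bar\theta)$. Call the variables of $\psi(\bar u)$ outside $\bar u$ its *parameters*. The term substitutions must be admissible, and $p$ must not occur in the scope of a binder of a parameter. In the case US used in Section 3, the term substitution is the identity and there are no parameters.

Given an interpretation $I$ and a state $s_0$, let $J$ agree with $I$ except that

$$J(p)=\{\bar r: s_0[\bar u\mapsto\bar r]\in[\![\psi]\!]^I\}.$$

Let $s\sim t$ mean that $s=t$ and that $s$ agrees with $s_0$ on the parameters. By induction, each subformula of $\Phi$, read in $J$, matches its substitution instance, read in $I$. For subformulas without $p$, this is (a). For $p(\bar\theta)$, it follows from (a) and (b). A quantifier or modality with $p$ in its scope changes no parameter, so its moves preserve $\sim$.

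Thus $\Phi'$ holds at $s_0$ under $I$ exactly when $\Phi$ holds at $s_0$ under $J$, and the rule preserves validity. The same argument, applied to all predicate symbols at once, shows that instances of valid first-order formulas are valid. The oracle axioms are valid by definition. This completes the proof of soundness.

### A.3 Evolution domains

In $x'=\theta\,\&\,\chi$, the duration $r$ may be chosen only if $\chi$ holds along the solution throughout $[0,r]$. The calculus has no rule for this construct. Following [1], it abbreviates

$$t_0:=x_0;\quad x'=\theta(x);\quad\big(z:=x;\ z'=-\theta(z)\big)^d;\quad ?\big(z_0\ge t_0\to\chi(z)\big).$$

Here $x_0$ is a clock component with $x_0'=1$, added as a fresh variable if necessary. The variable $t_0$ and the vector $z$ are fresh, and $\chi(z)$ is $\chi$ with $x$ renamed to $z$.

Suppose the first player follows the solution $f$ for time $r$. By uniqueness, the opponent's backward run of duration $\rho\le r$ ends at $z=f(r-\rho)$. Any longer run ends with $z_0<t_0$, and no run changes $x$. So the test succeeds against all of the opponent's moves exactly when $\chi$ holds along $f$ throughout $[0,r]$.

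The two games therefore match for the relation "agree outside the fresh variables". The argument of A.2 applies equally to differential equations with matching domains. Hence expanding the abbreviation preserves the meaning of every formula.
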